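# Dimension of linear systems: the exact range of the differential Horace method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evain's theorem bounds the dimension of a linear system by removing slices from a monomial scheme, in decreasing order, while the scheme moves to a divisor. We determine exactly which choices of slices give such a theorem, for any number of points, any order and any characteristic. The answer is a combinatorial condition on the circuits of a weighted graph. When it holds, we prove the bound, in a form that needs no hypothesis on the linear system. When it fails, we construct a counterexample with generic fat points in $\mathbb P^n$ for every $n\ge 3$.

## 1. Introduction through two examples

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and dimensions are those of vector spaces.

Let us try to show that no plane curve of degree seven has six general triple points. Fix a line $D$, keep one of the points away from $D$, and let the other five tend to distinct points of $D$. Eight conditions along $D$ force a septic to contain $D$. Seven more force it to contain $2D$, and so on. The staircase of a triple point has rows of lengths 3, 2 and 1, and these rows can be shared out as follows.

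| | $D$ | $2D$ | $3D$ | $4D$ | $5D$ |
|---|---|---|---|---|---|
| $p_1$ | 3 | 2 | 1 | 0 | 0 |
| $p_2$ | 3 | 2 | 1 | 0 | 0 |
| $p_3$ | 2 | 3 | 1 | 0 | 0 |
| $p_4$ | 0 | 0 | 2 | 3 | 1 |
| $p_5$ | 0 | 0 | 1 | 2 | 3 |
| total | 8 | 7 | 6 | 5 | 4 |

After removing $5D$ we are left with a conic having a triple point at the sixth point, and there is none.

Now apply the same reasoning to conics with two general double points.

| | $D$ | $2D$ | $3D$ |
|---|---|---|---|
| $p_1$ | 2 | 0 | 1 |
| $p_2$ | 1 | 2 | 0 |
| total | 3 | 2 | 1 |

This time the conclusion is false, because of the double line through the two points.

The purpose of this paper is to tell the two kinds of table apart. We call a choice of slices a *pattern*. It specifies schemes $Z_0,\dots,Z_{r-1}\subset D$, one for each step, and a residual scheme $Z_r$. We define *admissible* patterns by a condition that involves neither the variety, nor the linear system, nor the staircases. For an admissible pattern and any linear system $\mathcal L$, the generic union $X(E)$ of the monomial schemes satisfies
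$$\dim\mathcal L(-X(E))\le \dim \mathcal L(-rD-Z_r)+\sum_{i=0}^{r-1}\dim\frac{\mathcal L(-iD-Z_i)}{\mathcal L(-(i+1)D)}$$
(Theorem 14). If the sum vanishes, a limit of the system lies in $\mathcal L(-rD-Z_r)$ (Theorem 15). For every pattern that is not admissible, the inequality fails in each dimension $n\geq3$, and the statement on limits fails already in the plane (Theorem 16). The first table is admissible in every characteristic. The second is not.

Here is how this compares with earlier work. Alexander and Hirschowitz [AH] treat several points and one step, $r=1$. Evain [E1, Theorems 13 and 14] treats one point and several steps, with slices of decreasing index. In [E2, Theorem 1] he combines the two. The slice taken from the $j$-th point at step $i$ then has index $\lfloor \lambda_i/v_j\rfloor$, for integers with $\lambda_i-\lambda_{i+1}\ge\max v_j$, so the indices still decrease. These statements assume that the sum above vanishes, and they are special cases of Theorems 14 and 15. Roé [R] extends the method in another direction, to arbitrary families with one moving point. He uses non-increasing orders of truncation in the parameter, and measures the conditions which that procedure may lose. We consider only translations, and we do not truncate.

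In characteristic zero the criterion has two simple consequences.

- For one point, the setting of [E1], the indices need not decrease. The theorem holds exactly when no increase jumps over two slices that stay in the residual scheme (Proposition 8).
- For several points, one cannot choose a decreasing sequence freely at each point. Among decreasing patterns, those of [E2] are the only admissible ones (Proposition 9).

Some of the ideas come from elsewhere. For plane systems spanned by monomials, in characteristic zero, the reduction method of Dumnicki and Jarnicki [DJ] already removes the rows of a fat point in orders that need not be monotone. A condition on cycles with vector weights, of the same kind as ours, governs uniform recurrence equations in the work of Karp, Miller and Winograd [KMW], and Lemma 17 is in their spirit. The counterexamples use Macaulay's device of replacing points by linear forms on a polynomial ring.

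One question is not settled here. In dimension two, the statement on generic schemes can hold for further patterns (Remark 19), and we classify these only for one point in characteristic zero.

The paper is organized as follows. Section 2 introduces monomial schemes and patterns. Section 3 is algebraic, and builds a space of polynomials from a pattern that is not admissible. The theorems are stated and proved in Section 4.

## 2. Monomial schemes and patterns

We write $\mathbf e_1,\dots,\mathbf e_s$ for the standard basis of $\mathbb Z^s$, and $\le$ for the coordinatewise order. We use two classical facts.

- *Dickson's lemma.* An infinite sequence in $\mathbb N^s$ has two terms $\gamma_l\le\gamma_{l'}$ with $l<l'$. In particular, a subset of $\mathbb N^s$ has finitely many minimal elements.
- *Gordan's theorem.* Finitely many integral linear forms are simultaneously positive at some integral point, unless a nontrivial combination of them with coefficients in $\mathbb N$ is zero.

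### 2.1 Monomial schemes

A *staircase* is a finite set $E\subset\mathbb N\times\mathbb N^{n-1}$ whose complement is stable under addition of $\mathbb N^n$. It has the form $\{(b,\mu):b<h_E(\mu)\}$ for a non-increasing *height function* $h_E$. With $y=(y_1,\dots,y_{n-1})$, the monomials $x^by^\mu$ outside $E$ generate an ideal $I^E\subset k[[x,y]]$. The fat point of multiplicity $m$ has $h_E(\mu)=\max(m-|\mu|,0)$. The *slice* of index $c\ge0$ is
$$T(E,c)=\{(0,\mu):h_E(\mu)>c\}.$$
Slices are numbered from 0, as in [E2]; in [E1] they are numbered from 1.

**Definition 1.** A *configuration* consists of:

- an irreducible quasi-projective variety $X$ of dimension $n$, and a finite-dimensional space $\mathcal L$ of sections of a line bundle on $X$;
- an effective Weil divisor $D$, and distinct points $p_1,\dots,p_s\in D$ at which $X$ and $D$ are smooth;
- formal coordinates $\varphi_j=(x,y)$ at each $p_j$, in which $D$ has equation $x=0$;
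- staircases $E=(E_1,\dots,E_s)$, with height functions $h_1,\dots,h_s$.

We denote by $\mathcal L(-iD-Z)$ the space of sections vanishing on the subscheme with ideal $I_D^iI_Z$. After trivializing the line bundle near $p_j$, we write the expansion of a section there as $f=\sum f^j_{b,\mu}x^by^\mu$.

The embeddings of the disjoint union of the schemes $\operatorname{Spec}k[[x,y]]/I^{E_j}$ in the smooth locus of $X$ form an irreducible family (see [E2, §2]). Its generic member is denoted $X(E)$. For a *speed vector* $v\in\mathbb Z_{>0}^s$, let $X_\varphi(E,t,v)$ be the scheme over $k((t))$ obtained by substituting $x-t^{v_j}$ for $x$ in $I^{E_j}$ at each $p_j$. It is a specialization of $X(E)$.

### 2.2 Choosing the slices

**Definition 2.** A *pattern* with $r\ge1$ steps is a family $\sigma=(\sigma_1,\dots,\sigma_s)$ of injective maps $\sigma_j:\{0,\dots,r-1\}\to\mathbb N$. We extend $\sigma_j$ to a permutation of $\mathbb N$ by letting $\sigma_j(r)<\sigma_j(r+1)<\cdots$ list the unused values.

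Given a configuration, we define schemes $Z_0,\dots,Z_r$ supported at the $p_j$ and monomial in the coordinates $\varphi_j$. For $i<r$, the staircase of $Z_i$ at $p_j$ is $T(E_j,\sigma_j(i))$. The staircase of $Z_r$ at $p_j$ has successive slices $T(E_j,\sigma_j(r)),\ T(E_j,\sigma_j(r+1)),\dots$

Note that $\sigma_j(b)=b$ for large $b$. Put
$$\bar a=\min(a,r),\qquad B_j(h)=\{a\in\mathbb N:\sigma_j(a)<h\}.$$
The set $B_j(h)$ has $h$ elements. For $0\le i\le r$ and $f\in\mathcal L(-iD)$, the definitions give
$$f\in\mathcal L(-iD-Z_i)\iff f^j_{a,\mu}=0\ \text{ for all $j,\mu$ and all $a\in B_j(h_j(\mu))$ with }\bar a=i. \tag{1}$$

### 2.3 Admissible patterns

A set $B\subset\mathbb N$ with $h$ elements is *regular* if the $x^a$, $a\in B$, form a basis of $k[x]/(x-1)^h$. The relevant determinant is
$$\det\Big(\tbinom ac\Big)_{a\in B,\ c<h}=\prod_{a<a'\text{ in }B}(a'-a)\Big/\prod_{c<h}c!.$$
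So intervals are always regular, and in characteristic zero every set is regular. If $B_j(h)$ is regular, define $\theta^{j,h}_{a,b}\in k$ by
$$x^b\equiv\sum_{a\in B_j(h)}\theta^{j,h}_{a,b}\,x^a \pmod{(x-1)^h}. \tag{2}$$

**Definition 3.** Suppose that all the $B_j(h)$ are regular.

- There is a *move* $b\to_j a$, of colour $j$, if for some $h$ we have $a\in B_j(h)$, $b\notin B_j(h)$ and $\theta^{j,h}_{a,b}\ne0$. Its *weight* is $(b-a)\mathbf e_j\in\mathbb Z^s$.
- A *circuit* is a nonempty cyclic sequence of moves $b_\kappa\to_{j_\kappa}a_\kappa$, repetitions allowed, with $\bar a_\kappa\le b_{\kappa+1}$ for all $\kappa$. Its weight is the sum of the weights of its moves.

A pattern is *admissible* if all the $B_j(h)$ are regular and no circuit has weight zero.

A move $b\to_ja$ always satisfies $\sigma_j(a)<\sigma_j(b)$. In characteristic zero every such pair is a move, because replacing $a$ by $b$ in $B_j(h)$ gives a regular set.

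**Example 4.** The table for conics is $\sigma_1=(0,2,1)$, $\sigma_2=(1,0,2)$. If $\operatorname{char}k\neq2$, the circuit $1\to_10\to_21\to_12\to_21$ has weight zero. If $\operatorname{char}k=2$, the set $B_1(2)=\{0,2\}$ is not regular.

**Lemma 5.** *An admissible pattern has no circuit of weight $\le0$.*

*Proof.* For each $j$, choose $h$ with $0\in B_j(h)$. As $x$ is a unit modulo $(x-1)^h$, the $x^b$ with $b>\max(B_j(h)\cup\{r\})$ span $k[x]/(x-1)^h$. Hence there is a move $d_j\to_j0$ with $d_j>r$. Such a move can be inserted anywhere in a circuit. Suppose that a circuit has weight $-\sum c_j\mathbf e_j$ with all $c_j\geq 0$. Run through it $d=\prod d_j$ times and insert $c_jd/d_j$ copies of $d_j\to_j0$ for each $j$. The result has weight zero. ∎

### 2.4 Recognizing admissible patterns

**Proposition 6.** *Let $\lambda_0>\dots>\lambda_{r-1}>0$ and $v_1,\dots,v_s>0$ be real numbers, and put $\lambda_b=0$ for $b\ge r$. Suppose that for each $j$ the numbers*
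$$\psi_j(b)=\lambda_b+bv_j\qquad(b\in\mathbb N)$$
*are distinct, and let $\sigma_j(b)=\#\{a:\psi_j(a)<\psi_j(b)\}$. Suppose that $\operatorname{char}k=0$, or that each $\psi_j$ first decreases and then increases. Then the weight of every circuit has positive scalar product with $v$, and $\sigma$ is admissible.*

*Proof.* In the second case the $B_j(h)$ are intervals, so they are regular in both cases. A move $b\to_ja$ satisfies $(b-a)v_j>\lambda_a-\lambda_b$. In a circuit, $\lambda_{a_\kappa}\ge\lambda_{b_{\kappa+1}}$. Add these inequalities. ∎

**Example 7.** (a) The table for septics comes from $\lambda=(59,40,24,11,1)$ and $v=(20,20,18,12,9)$. The sequence $\lambda_b$ is convex, so the proposition applies in every characteristic.

(b) Suppose that $\lambda_i-\lambda_{i+1}>\max v_j$ for $i<r-1$. Then $\psi_j$ decreases on $[0,r-1]$ and increases on $[r,\infty)$, and for $i<r$,
$$\sigma_j(i)=(r-1-i)+\#\{b\ge r:b<i+\lambda_i/v_j\}=\lfloor\lambda_i/v_j\rfloor .$$
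Every pattern of [E2] arises in this way: add to its integers $\lambda_i$ a decreasing sequence in $(0,1)$. The case $s=1$, $v_1=1$ is that of [E1].

(c) Proposition 6 does not give all admissible patterns. In characteristic zero take $\sigma_1=(0,1,3,2)$ and $\sigma_2=(1,0,2,3)$. The circuits $1\to_10\to_21$ and $2\to_13\to_22$ have weights $(1,-1)$ and $(-1,1)$, so no $v$ is positive on both. Every move satisfies $b-a\ge\bar b-\bar a$, so a circuit of weight zero would have $\bar a_\kappa=\bar b_{\kappa+1}$ throughout. No move leads from one of the blocks $\{0,1\}$, $\{2,3\}$, $\{4,5,\dots\}$ to a later one, so this circuit would stay in one block. Its weight would then be a nonzero multiple of $(1,-1)$ or a nonzero element of $\mathbb N^2$. Hence the pattern is admissible.

**Proposition 8.** *Let $\operatorname{char}k=0$ and $s=1$. For $i<r$ put $g(i)=\#\{b\ge r:\sigma(b)<\sigma(i)\}$. The pattern is admissible if and only if $g(i+1)\le g(i)+1$ for $0\le i<r-1$.*

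*Proof.* If $g(i+1)\ge g(i)+2$, then $b=r+g(i)$ satisfies
$$\sigma(i)<\sigma(b)<\sigma(b+1)<\sigma(i+1). \tag{3}$$
The moves $b\to i$ and $i+1\to b+1$ form a circuit of weight zero.

Conversely, assume the inequalities. Put $\psi(b)=b$ for $b\ge r$, and
$$\psi(i)=r-1+g(i)+\frac1{g(i)+2}+\varepsilon\sigma(i)\qquad(i<r),$$
with $\varepsilon>0$ small. Then $\psi$ and $\sigma$ order $\mathbb N$ in the same way. Moreover $\psi(i+1)<\psi(i)+1$ for all $i<r$. So Proposition 6 applies with $v_1=1$ and $\lambda_i=\psi(i)-i$. ∎

For instance, $r$ consecutive slices may be taken in any of the $r!$ orders.

**Proposition 9.** *Let $\operatorname{char}k=0$, and suppose that each $\sigma_j$ decreases on $[0,r-1]$. The pattern is admissible if and only if $\sigma_j(i)=\lfloor\lambda_i/v_j\rfloor$ for all $j$ and all $i<r$, for some positive integers $\lambda_i,v_j$ with $\lambda_i-\lambda_{i+1}>\max v_j$ for $i<r-1$.*

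*Proof.* Sufficiency is Example 7(b). For necessity, choose $K\ge r$ with $\sigma_j(b)=b$ for all $j$ and $b\ge K$. Consider the following linear forms in $\lambda_0,\dots,\lambda_r,v_1,\dots,v_s$:

- $\lambda_{\bar b}-\lambda_{\bar a}+(b-a)v_j$, for each move $b\to_ja$ with $a,b\le K+1$;
- $\lambda_i-\lambda_{i+1}$, for each $i<r$.

Regard them as edges $\bar b\to\bar a$ and $i\to i+1$ of a graph on $\{0,\dots,r\}$. A nontrivial vanishing combination with coefficients in $\mathbb N$ is a union of directed cycles of total weight zero. Every edge between two vertices smaller than $r$ increases the index, so all these cycles pass through $r$. Joining them at $r$ and dropping the edges of the second kind gives a circuit of weight zero, which is excluded.

By Gordan's theorem the forms are all positive at an integral point, and we may take $\lambda_r=0$. The move $K+1\to_jK$ gives $v_j>0$. Thus $\psi_j$ orders $\mathbb N$ as $\sigma_j$ does. In particular it decreases on $[0,r-1]$, and we are in Example 7(b). ∎

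For instance, the decreasing pattern $\sigma_1=(3,0)$, $\sigma_2=(2,1)$ is not admissible: it would need $3v_1\le\lambda_0<3v_2$ and $v_2\le\lambda_1<v_1$.

## 3. Circuits and polynomials

This section proves the following statement. It is used only for Theorem 16.

**Proposition 10.** *Suppose that $\sigma$ is not admissible. Let $D$ be the plane $x=0$ in $\mathbb A^3$. There are fat points of multiplicities $m_1,\dots,m_s\geq2$ at distinct points of $D$, and a finite-dimensional space $V\subset k[x,y,z]$, such that:*

1. *$V(-iD-Z_i)=V(-(i+1)D)$ for $i<r$, and $V(-rD-Z_r)=0$;*
2. *for all $q_1,\dots,q_s\in\mathbb A^3\setminus D$, some nonzero element of $V$ has multiplicity at least $m_j$ at every $q_j$.*

We first find a relation among polynomials in $x$. It is enough for points that move along fixed lines. Two further lemmas allow the points to move freely.

**Lemma 11.** *Suppose that $\sigma$ is not admissible. There is a finite set of "columns" $\kappa$, each with a colour $j_\kappa$ and a height $h_\kappa\geq1$, with the following property. Put $B_\kappa=B_{j_\kappa}(h_\kappa)$ and $\mathcal A=\{(\kappa,a):a\in B_\kappa\}$. There are polynomials $w_{\alpha,\kappa}\in k[x]$, for $\alpha\in\mathcal A$ and each column $\kappa$, such that:*

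- *(W1) $x^{\bar a}$ divides $w_{(\kappa,a),\kappa'}$ for all $\kappa'$;*
- *(W2) for $a\in B_\kappa$, the coefficient of $x^a$ in $w_{\alpha,\kappa}$ is $1$ if $\alpha=(\kappa,a)$ and $0$ otherwise;*
- *(W3) there are scalar multiples $\tau_\alpha$ of Laurent monomials in $t_1,\dots,t_s$, not all zero, such that $(x-t_{j_\kappa})^{h_\kappa}$ divides $\sum_\alpha\tau_\alpha w_{\alpha,\kappa}$ for every $\kappa$.*

*Proof.* Suppose first that some $B_j(h)$ is not regular, and let $\sum_{a\in B_j(h)}\theta_ax^a$ be a nonzero multiple of $(x-1)^h$. Take a single column $\kappa$, of colour $j$ and height $h$, with $w_{(\kappa,a),\kappa}=x^a$ and $\tau_{(\kappa,a)}=\theta_at_j^{-a}$.

Otherwise there is a circuit $(b_\kappa\to_{j_\kappa}a_\kappa)$ of weight zero. It has at least two moves. Take one column for each move, with $h_\kappa$ as in Definition 3, and abbreviate $\theta_{\kappa,a}=\theta^{j_\kappa,h_\kappa}_{a,b_\kappa}$. Put
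$$w_{(\kappa,a),\kappa}=x^a,\qquad w_{(\kappa,a_\kappa),\kappa+1}=-\theta_{\kappa,a_\kappa}^{-1}\,x^{b_{\kappa+1}},$$
and let all the other $w$ be zero. Then (W1) holds because $\bar a_\kappa\le b_{\kappa+1}$, and (W2) holds because $b_{\kappa+1}\notin B_{\kappa+1}$. Since the weight is zero, there are Laurent monomials $M_\kappa$ with $M_{\kappa+1}=t_{j_\kappa}^{b_\kappa-a_\kappa}M_\kappa$ for all $\kappa$. Put $\tau_{(\kappa,a)}=\theta_{\kappa,a}t_{j_\kappa}^{b_\kappa-a}M_\kappa$. Then
$$\sum_\alpha\tau_\alpha w_{\alpha,\kappa}=M_\kappa\Big(\sum_{a\in B_\kappa}\theta_{\kappa,a}t_{j_\kappa}^{b_\kappa-a}x^a-x^{b_\kappa}\Big),$$
and (W3) follows on replacing $x$ by $x/t_{j_\kappa}$ in (2). ∎

Fix such data. Fix an integer $K$ larger than $r$, than all $h_\kappa$ and than all $\deg w_{\alpha,\kappa}$, and such that $\sigma_j(b)=b$ for all $j$ and $b\ge K$. Fix distinct $\zeta_1,\dots,\zeta_s\in k$ with $\zeta_1=0$. Put
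$$n_j=(K+1)j,\qquad e_0=n_1+\dots+n_s,\qquad m_j=Q-n_j .$$
Here $Q>sK+e_0$ is an integer to be chosen later. If $\operatorname{char}k=p>0$, it is a power of $p$. With variables $\xi=(\xi_1,\dots,\xi_s)$ and $Y$, put
$$P(\xi;Y)=\prod_j(Y-\xi_j)^{m_j},\qquad \Pi(Y)=\prod_j(Y-\zeta_j)^{m_j-K}.$$

The next lemma detects the equality $\xi=\zeta$ by equations whose degrees do not depend on $Q$.

**Lemma 12.** *Let $\rho_e(\xi_0,\xi)$ be the coefficient of $Y^{-e}$ in the expansion at $Y=\infty$ of*
$$R=P(\xi;Y)\Big/\prod_j(Y-\zeta_j\xi_0)^{m_j-K}.$$
*It is a form of degree $sK+e$. At every common zero of $\rho_1,\dots,\rho_{e_0}$ in $k^{s+1}$ we have $\xi_j=\zeta_j\xi_0$ for all $j$.*

*Proof.* The degree is clear, since $R$ is homogeneous of degree $sK$. At a common zero, $R=G+O(Y^{-e_0-1})$ with $G$ a monic polynomial of degree $sK$.

*Characteristic zero.* The logarithmic derivative of $R/G$ is $O(Y^{-sK-e_0-2})$. Its denominator has degree at most $sK+2s$, and $e_0\ge2s$. So it vanishes, and $R=G$. If $\xi_0=0$, then $P$ is $G$ times a power of $Y$, and $m_j>sK$ forces $\xi_j=0$. If $\xi_0\ne0$, there is a permutation $\pi$ with $\xi_{\pi(j)}=\zeta_j\xi_0$ and $m_{\pi(j)}\ge m_j-K$. Distinct $m_j$ differ by more than $K$. Hence $m_{\pi(j)}\geq m_j$ for all $j$, and $\pi$ is the identity.

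*Characteristic $p$.* We have
$$R=R_0\prod_j\Big(\frac{Y-\xi_j}{Y-\zeta_j\xi_0}\Big)^Q,\qquad R_0=\prod_j\frac{(Y-\zeta_j\xi_0)^{n_j+K}}{(Y-\xi_j)^{n_j}}.$$
The product of $Q$-th powers is $1+O(Y^{-Q})$, so $R_0-G=O(Y^{-e_0-1})$. The denominator of $R_0$ has degree $e_0$, hence $R_0=G$. If $\xi_0=0$, this gives $\xi=0$. Otherwise $\xi_j=\zeta_{\pi(j)}\xi_0$ for a map $\pi$ with $\sum_{\pi(j)=l}n_j\le n_l+K$, that is, $\sum_{\pi(j)=l}j\le l$ for every $l$. Descending induction on $l$ gives $\pi^{-1}(l)=\{l\}$. ∎

The last lemma stores many polynomials in one variable inside one polynomial in two variables, while keeping control of their orders of vanishing.

**Lemma 13.** *Let $\mathfrak m=(y,z)\subset k[y,z]$, let $m\geq 2L$, and let $Y_1,\dots,Y_L$ be linear forms such that $Y_1^e,\dots,Y_L^e$ are linearly independent for $m-2L<e<m$. For general $g_1,\dots,g_L\in k[y,z]/\mathfrak m^m$ and all $u_1,\dots,u_L\in k[Y]$,*
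$$\sum_\nu g_\nu\,u_\nu(Y_\nu)\equiv0\pmod{\mathfrak m^m}\quad\Longrightarrow\quad Y^m\text{ divides every }u_\nu .$$

*Proof.* Let $e<m$ be the least order of the $u_\nu$. We exclude each value of $e$.

If $m-e<2L$, the part of degree $e$ of the sum is a nontrivial combination of the $Y_\nu^e$, provided that all $g_\nu(0)\neq0$. So it is nonzero.

Suppose that $m-e\ge2L$. The tuples $(u_\nu)$ modulo $Y^m$ with least order $e$ form a variety of dimension $L(m-e)$. Multiplication by an element of order $e$ has rank $\binom{m-e+1}2$ on $k[y,z]/\mathfrak m^m$. So for each tuple the congruence imposes at least $\binom{m-e+1}2>L(m-e)$ independent linear conditions on $(g_\nu)$. The incidence variety therefore does not dominate the space of the $(g_\nu)$. ∎

*Proof of Proposition 10.* The fat points are placed at $p_j=(0,\zeta_j,0)$.

**Step 1: more columns.** Call the columns of Lemma 11 *ordinary*. For each $\alpha=(\kappa_0,a)\in\mathcal A$ and $1\le e\le e_0$, add a *locating* column $\kappa=(\alpha,e)$, with $w_{\alpha,\kappa}=x^a$ and $w_{\alpha',\kappa}=0$ for $\alpha'\ne\alpha$. The set $\mathcal A$ is unchanged. Define
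$$P_\kappa=P/(Y-\xi_{j_\kappa})^{h_\kappa},\quad d_\kappa=sK-h_\kappa\qquad(\kappa\text{ ordinary}),$$
$$P_\kappa=Y^eP,\quad d_\kappa=sK+e\qquad(\kappa=(\alpha,e)).$$
A tilde will denote the quotient in the Euclidean division by $\Pi(Y)$. Since $P_\kappa$ is homogeneous of degree $\deg\Pi+d_\kappa$, the coefficients of $\tilde P_\kappa$ have degree at most $d_\kappa$ in $\xi$.

For an ordinary column, let $F_\kappa(\xi)$ be the coefficient of $(Y-\zeta_{j_\kappa})^{K-h_\kappa}$ in the expansion of $\tilde P_\kappa$ at $\zeta_{j_\kappa}$. We have
$$\tilde P_\kappa(\zeta;Y)=(Y-\zeta_{j_\kappa})^{-h_\kappa}\prod_j(Y-\zeta_j)^K,$$
so $F_\kappa(\zeta)\ne0$. For a locating column, let $F_\kappa(\xi)=\tilde P_\kappa(\xi;0)=\rho_e(1,\xi)$.

**Step 2: choice of the parameters.** Let $A=k[\xi,\eta]$ with $\eta=(\eta_1,\dots,\eta_s)$, and let $N=(2s+1)(sK+e_0)$. Consider the triples $\nu=(\kappa,\omega,\varepsilon)$, where $\kappa$ is a column, $\omega\in A$ is a monomial of degree at most $N-d_\kappa$, and $\varepsilon\in\{0,1\}$. Their number $L$ does not depend on $Q$. Say that $\nu$ is *attached* to $\alpha=(\kappa_0,a)$ if $\kappa$ is $\kappa_0$ or one of the $(\alpha,e)$. We want scalars $c_\nu$ with the following property.

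> $(*)$ For each $\alpha\in\mathcal A$, the polynomials $\omega F_\kappa(\xi+c_\nu\eta)$, for $\nu=(\kappa,\omega,\varepsilon)$ attached to $\alpha$, span $A_{\le N}$.

This is an open condition on $(c_\nu)$. Let us check that it holds for $c_\nu=\varepsilon$. Consider the forms $\rho_e(\xi_0,\xi)$ and $\rho_e(\xi_0,\xi+\eta)$ for $1\le e\le e_0$, together with the homogenization of $F_{\kappa_0}$ in degree $d_{\kappa_0}$. By Lemma 12, a common zero has $\xi=\xi_0\zeta$ and $\eta=0$. As $F_{\kappa_0}(\zeta)\ne0$, there is no common zero in $\mathbb P^{2s}$. The ideal of these forms thus contains a regular sequence of $2s+1$ forms of degree $sK+e_0$, and hence every form of degree $N$. Setting $\xi_0=1$ gives $(*)$.

Put $C=n_s+K+2L$. Choose $Q>C$ so large that $(1+T)^e$ has at least $L$ nonzero coefficients whenever $Q-C\le e<Q$. This is clearly possible in characteristic zero. In characteristic $p$, fix a power $Q_0\ge C$ of $p$. Then
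$$(1+T)^e=(1+T^{Q_0})^{Q/Q_0-1}(1+T)^{e'}\quad\text{with }0\le e'<Q_0,$$
which has at least $Q/Q_0$ nonzero coefficients.

Now take $(c_\nu)$ general. Then $(*)$ holds. Also the $(y+c_\nu z)^e$ are linearly independent for each $e$ in the range above, because a generalized Vandermonde determinant is a nonzero polynomial. Finally take general $g_\nu\in k[y,z]$ of degree at most $Q$. The conclusion of Lemma 13 then holds at each point $(\zeta_j,0)$, for each $m$ with $m_j-K<m\le m_j$.

**Step 3: the space $V$.** Let $\ell=(\ell_\alpha)_{\alpha\in\mathcal A}$ be a family of linear forms on $A$. Apply them to polynomials in $Y$ coefficient by coefficient, and put
$$u_\nu(x,Y)=\sum_\alpha w_{\alpha,\kappa}(x)\;\ell_\alpha\big(\omega\,P_\kappa(\xi+c_\nu\eta;Y)\big)\qquad\text{for }\nu=(\kappa,\omega,\varepsilon),$$
$$f_\ell=\sum_\nu g_\nu(y,z)\,u_\nu(x,y+c_\nu z).$$
The $f_\ell$ form a finite-dimensional vector space $V$. They have degree less than $K$ in $x$.

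**Step 4: proof of assertion 1.** Let $0\le i\le r$ and $f_\ell\in V(-iD-Z_i)$. We first show that
$$\ell_\alpha\text{ vanishes on }A_{\le N}\text{ for every }\alpha=(\kappa_0,a)\text{ with }\bar a\le i. \tag{4}$$
Let $b<K$ with $\bar b\le i$. By (1), the coefficient of $x^b$ in $f_\ell$ has multiplicity at least $m_j-\sigma_j(b)$ at $(\zeta_j,0)$; for $b<i$ it is zero. Let $u_{\nu,b}(Y)$ be the coefficient of $x^b$ in $u_\nu$. Since $\sigma_j(b)<K$, Lemma 13 shows that $u_{\nu,b}$ is divisible by $\prod_j(Y-\zeta_j)^{m_j-\sigma_j(b)}$. In other words,
$$u_{\nu,b}=\Pi\,\tilde u_{\nu,b},\qquad\operatorname{ord}_{\zeta_j}\tilde u_{\nu,b}\ge K-\sigma_j(b)\ge1. \tag{5}$$

Take $\alpha=(\kappa_0,a)$ with $\bar a\le i$, and $\nu$ attached to $\alpha$. Note that $a<K$. By (W2), or by the definition of locating columns,
$$\tilde u_{\nu,a}=\ell_\alpha\big(\omega\,\tilde P_\kappa(\xi+c_\nu\eta;Y)\big).$$
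If $\kappa$ is a locating column, use the fact that this vanishes at $\zeta_1=0$. If $\kappa=\kappa_0$, then $\sigma_{j_\kappa}(a)<h_\kappa$, so by (5) its order at $\zeta_{j_\kappa}$ exceeds $K-h_\kappa$. In both cases $\ell_\alpha(\omega F_\kappa(\xi+c_\nu\eta))=0$. Now $(*)$ gives (4).

Again let $b<K$ with $\bar b\le i$. By (W1), which also holds for locating columns, only the $\alpha=(\kappa_0,a)$ with $\bar a\le i$ contribute to $u_{\nu,b}$. The coefficients of $\omega\tilde P_\kappa(\xi+c_\nu\eta;Y)$ lie in $A_{\le N}$, so (4) gives $\tilde u_{\nu,b}=0$. Then (5) gives $u_{\nu,b}=0$. Thus $x^{i+1}$ divides $f_\ell$ if $i<r$, and $f_\ell=0$ if $i=r$.

**Step 5: proof of assertion 2.** Let $q_j=(t_j,y_j,z_j)$ with $t_j\ne0$. Let $\ell_\alpha$ be $\tau_\alpha(t)$ times the evaluation at $\xi_j=y_j$, $\eta_j=z_j$. Then $u_\nu(x,y+c_\nu z)$ is a scalar multiple of
$$\Big(\sum_\alpha\tau_\alpha(t)\,w_{\alpha,\kappa}(x)\Big)\cdot P_\kappa\big((y_j+c_\nu z_j)_j\,;\ y+c_\nu z\big).$$
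The second factor has multiplicity at least $m_j$ at $q_j$, unless $\kappa$ is ordinary of colour $j$. In that case it has multiplicity at least $m_j-h_\kappa$, and the first factor supplies the missing $h_\kappa$ by (W3). So $f_\ell$ has the required multiplicities.

If $f_\ell$ were zero, then (4) with $i=r$ would give $\tau_\alpha(t)=\ell_\alpha(1)=0$ for all $\alpha$. This contradicts (W3). ∎

## 4. The theorem

Fix a pattern $\sigma$, with $s$ points and $r$ steps. The usual hypothesis of the Horace method on a configuration is
$$\mathcal L(-iD-Z_i)=\mathcal L(-(i+1)D)\qquad\text{for }0\le i<r. \tag{H}$$
The inclusion $\supset$ always holds, since $Z_i\subset D$.

**Theorem 14.** *If $\sigma$ is admissible, then every configuration satisfies*
$$\dim\mathcal L(-X(E))\le \dim \mathcal L(-rD-Z_r)+\sum_{i=0}^{r-1}\dim\frac{\mathcal L(-iD-Z_i)}{\mathcal L(-(i+1)D)} .$$
*In particular, (H) implies $\dim\mathcal L(-X(E))\le\dim\mathcal L(-rD-Z_r)$.*

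We deduce it from a statement on limits in the Grassmannian of $\mathcal L$.

**Theorem 15.** *If $\sigma$ is admissible, then for every configuration satisfying (H) there is a speed vector $v$ such that*
$$\lim_{t\to0}\mathcal L(-X_\varphi(E,t,v))\subset\mathcal L(-rD-Z_r).$$
*Moreover, the inclusion holds for every speed vector that has positive scalar product with the weights of all circuits.*

Admissibility cannot be weakened in either statement.

**Theorem 16.** *Suppose that $\sigma$ is not admissible. In each of the following cases there is a configuration with $X=\mathbb P^n$ and $D$ a hyperplane which satisfies (H) and $\mathcal L(-rD-Z_r)=0$, and has the stated property.*

- *(a) For any $n\ge3$: the $E_j$ are staircases of fat points, and $\mathcal L(-X(E))\ne0$.*
- *(b) For $n=2$: $\lim_{t\to0}\mathcal L(-X_\varphi(E,t,v))\ne0$ for every speed vector $v$.*
- *(c) For $n=2$, if $s=1$ and $\operatorname{char}k=0$: $E_1$ is the staircase of a fat point, and $\mathcal L(-X(E))\ne0$.*

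*Proof of Theorem 14.* For $0\le i\le r$, choose a complement $U_i$ of $\mathcal L(-iD-Z_i)$ in $\mathcal L(-iD)$. For $i<r$ we have $U_i\cap\mathcal L(-(i+1)D)=0$. So the sum $\mathcal L'=\sum U_i$ is direct, and
$$\mathcal L'(-iD)=\bigoplus_{l\ge i}U_l,\qquad\mathcal L'(-iD-Z_i)=\bigoplus_{l>i}U_l .$$
Thus $\mathcal L'$ satisfies (H) and $\mathcal L'(-rD-Z_r)=0$. By Theorem 15 and semicontinuity, $\mathcal L'(-X(E))=0$. Hence $\dim\mathcal L(-X(E))\le\dim\mathcal L-\sum\dim U_i$, which is the stated bound. ∎

For Theorem 15 we give each point its own parameter. Put $\mathcal C=\mathcal L(-rD-Z_r)$ and $S=k[[t_1,\dots,t_s]]$. Call
$$f=\sum_{\gamma\in\mathbb N^s}f_\gamma t^\gamma\in\mathcal L\otimes S$$
a *solution* if, for all $j$ and $\mu$, the series $\sum_bf^j_{b,\mu}x^b$ is divisible by $(x-t_j)^{h_j(\mu)}$ in $S[[x]]$. This is a finite system of $S$-linear equations. Substituting $t_j=t^{v_j}$ turns it into the system that defines $\mathcal L(-X_\varphi(E,t,v))$.

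Let $\Gamma\subset\mathbb Z^s$ be the set of weights of the circuits that contain a move $b\to_ja$ with $b\ge r$. Two such circuits can be cut just before such a move and joined into one. So $\Gamma+\Gamma\subset\Gamma$.

**Lemma 17.** *Suppose that $\sigma$ is admissible and that (H) holds. If $f$ is a solution and $f_\gamma\notin\mathcal C$, there is $\gamma^*$ with $f_{\gamma^*}\ne0$ and $\gamma-\gamma^*\in\Gamma$.*

*Proof.* For $f_\gamma\neq0$, let $i(\gamma)$ be the largest $i\le r$ with $f_\gamma\in\mathcal L(-iD)$. Suppose that $f_\gamma\notin\mathcal C$, and put $i=i(\gamma)$. Then $f_\gamma\notin\mathcal L(-iD-Z_i)$; for $i<r$ this uses (H). By (1) there are $j$, $\mu$ and $a\in B_j(h)$, where $h=h_j(\mu)$, such that
$$\bar a=i(\gamma),\qquad(f_\gamma)^j_{a,\mu}\ne0 .$$

Consider the continuous $S$-linear map $S[[x]]\to S$ sending $x^b$ to $\theta^{j,h}_{a,b}\,t_j^b$. By (2) and homogeneity it kills every $x^c(x-t_j)^h$. So it kills $\sum_bf^j_{b,\mu}x^b$. The coefficient of $t^\gamma t_j^a$ in this relation reads
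$$(f_\gamma)^j_{a,\mu}+\sum_{b\notin B_j(h)}\theta^{j,h}_{a,b}\,\big(f_{\gamma-(b-a)\mathbf e_j}\big)^j_{b,\mu}=0,$$
where coefficients with index outside $\mathbb N^s$ are zero. Some term of the sum is nonzero. This gives a move $b\to_ja$ and an exponent $\gamma'=\gamma-(b-a)\mathbf e_j$ with
$$f_{\gamma'}\ne0,\qquad i(\gamma')\le b,\qquad\bar a=i(\gamma). \tag{6}$$

Repeat this step as long as the coefficient obtained is not in $\mathcal C$. We get exponents $\gamma=\gamma_0,\gamma_1,\gamma_2,\dots$, and for each $l$ a move of weight $\gamma_l-\gamma_{l+1}$. Read in the reverse of the order in which they were found, consecutive moves satisfy the inequality of Definition 3, by (6).

Suppose that the process never stops. By Dickson's lemma there are $l<l'$ with $i(\gamma_l)=i(\gamma_{l'})$ and $\gamma_l\le\gamma_{l'}$. By (6), the moves between $\gamma_{l'}$ and $\gamma_l$ close up into a circuit. Its weight is $\gamma_l-\gamma_{l'}\le0$, against Lemma 5.

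So the process stops at some $\gamma^*$ with $0\ne f_{\gamma^*}\in\mathcal C$. Then $i(\gamma^*)=r$, and the last move found starts at some $b\ge r$. All the moves together therefore form a circuit, and its weight $\gamma-\gamma^*$ lies in $\Gamma$. ∎

*Proof of Theorem 15.* By Lemma 5, the semigroup generated by $\Gamma$ and the $\mathbf e_j$ does not contain $0$. Enlarge it to a semigroup $\Sigma\subset\mathbb Z^s$ that is maximal with this property. If neither $\gamma\neq0$ nor $-\gamma$ were in $\Sigma$, maximality would put both a negative and a positive multiple of $\gamma$ in $\Sigma$, and hence also $0$. So $\Sigma$ is the set of positive elements of a total order $\prec$ on the group $\mathbb Z^s$. This order well-orders $\mathbb N^s$, by Dickson's lemma. By Lemma 17, the coefficient of the $\prec$-least exponent of a nonzero solution lies in $\mathcal C$.

Choose a basis of $\mathcal L$, and a maximal linearly independent set of rows in the matrix of our equations. Among the nonzero maximal minors of these rows, choose one, $\delta$, whose least exponent $\gamma_0$ is as small as possible for $\prec$. (If there are no rows, $\delta=1$.) Cramer's rule gives solutions $f^{(1)},\dots,f^{(d)}$ that form a basis of the kernel over the fraction field of $S$. Their coordinates are zero or maximal minors up to sign, and their coordinates outside the columns of $\delta$ form $\delta$ times the identity matrix. So each $f^{(l)}$ has least exponent $\gamma_0$. The coefficients $f^{(l)}_{\gamma_0}$ are linearly independent and lie in $\mathcal C$.

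The exponents other than $\gamma_0$ that occur in $\delta$ or in some $f^{(l)}$ have finitely many minimal elements $\gamma_1,\dots,\gamma_q$ for $\le$. The differences $\gamma_1-\gamma_0,\dots,\gamma_q-\gamma_0$ and the $\mathbf e_j$ all lie in $\Sigma$. By Gordan's theorem, some $v\in\mathbb Z^s$ has positive scalar product with all of them. It is a speed vector.

Substitute $t_j=t^{v_j}$. The minor $\delta$ stays nonzero, so $\mathcal L(-X_\varphi(E,t,v))$ has dimension $d$. It contains the power series $t^{-v\cdot\gamma_0}f^{(l)}$, whose values at $t=0$ are the independent vectors $f^{(l)}_{\gamma_0}$. These vectors span the limit, which therefore lies in $\mathcal C$.

Finally, let $v$ be a speed vector that is positive on all circuits. The proof of Lemma 17 applies to the equations with $t_j=t^{v_j}$, the exponents now lying in $\mathbb N$ and each weight being replaced by its scalar product with $v$. If a solution had $f_0\notin\mathcal C$, it would have a nonzero coefficient of negative exponent. So $f_0\in\mathcal C$, and these $f_0$ make up the limit. ∎

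*Proof of Theorem 16.* We regard a finite-dimensional space of polynomials on $\mathbb A^n$ as a linear system of large degree on $\mathbb P^n$.

(a) Take the space $V$ of Proposition 10, viewed as functions of the first three coordinates of $\mathbb A^n$. The additional variables change neither multiplicities nor the conditions (1).

(b) Take the data of Lemma 11, distinct $\zeta_j\in k$, and the points $p_j=(0,\zeta_j)$ with coordinates $(x,y-\zeta_j)$. Number the columns of colour $j$ as $\mu(\kappa)=0,1,\dots$ by non-increasing height. Let $E_j$ be the staircase with these heights; it is empty if the colour $j$ does not occur. Choose $G_\kappa\in k[y]$ that agrees to high order with $(y-\zeta_{j_\kappa})^{\mu(\kappa)}$ at $\zeta_{j_\kappa}$, and with $0$ at the other $\zeta_j$. Let $\mathcal L$ be spanned by the
$$f_\alpha=\sum_\kappa w_{\alpha,\kappa}(x)\,G_\kappa(y),\qquad\alpha\in\mathcal A .$$
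For $f=\sum c_\alpha f_\alpha$ and $(\kappa,a)\in\mathcal A$, (W2) gives $f^{j_\kappa}_{a,\mu(\kappa)}=c_{(\kappa,a)}$. In particular the $f_\alpha$ are independent. If $f\in\mathcal L(-iD-Z_i)$, then $c_{(\kappa,a)}=0$ whenever $\bar a\le i$. So $f=0$ if $i=r$, and by (W1) $x^{i+1}$ divides $f$ if $i<r$. On the other hand, by (W3), $\sum\tau_\alpha f_\alpha$ gives a nonzero element of $\mathcal L(-X_\varphi(E,t,v))$ for every $v$.

(c) By Proposition 8 there are $i+1<r\le b$ satisfying (3). Put $m=\sigma(b+1)+1$ and $e=m-\sigma(b)$, and take the fat point of multiplicity $m$ at the origin. Apply the construction of Lemma 11 to the moves $b\to i$ and $i+1\to b+1$, with heights $m-e$ and $m$. Place these two columns at $y^e$ and $y^0$, and fill the columns between them with monomials.

Explicitly, $\mathcal L$ is spanned by the $x^ay^\mu$ with $0\le\mu\le e$ and $a\in B_1(m-\mu)$, except that $x^iy^e$ and $x^{b+1}$ are replaced by
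$$x^iy^e+c\,x^{i+1}\qquad\text{and}\qquad x^{b+1}+c'x^by^e,$$
with the constants $c,c'$ given by Lemma 11. As in (b), (H) holds, $\mathcal L(-rD-Z_r)=0$, and for each $t\neq0$ some nonzero element has multiplicity at least $m$ at $(t,0)$. Since $b\in B_1(m-e+1)$ and $b+1\notin B_1(m-1)$, the space $\mathcal L$ is stable under $\partial/\partial y$. It is therefore stable under translations in $y$. So it has a nonzero element of multiplicity at least $m$ at any given point of $\mathbb A^2\setminus D$. ∎

**Remark 18.** Theorems 14 and 15 also hold for schemes whose ideal at $p_j$ has the form $\sum_cx^cI_c$. Here $I_0\subset I_1\subset\cdots$ are ideals of finite colength in $k[[y]]$, equal to the unit ideal for large $c$, and they play the part of the slices. It suffices to replace the coefficients of the $y^\mu$ by a basis of $(k[[y]]/I_0)^*$ adapted to the annihilators of the $I_c$.

**Remark 19.** The fat points of Proposition 10 have multiplicities at least two. With this property, Theorem 16(a) does not extend to $n=2$ for several points.

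In characteristic zero take $\sigma_1=(1,0,2)$ and $\sigma_2=(1,2,0)$. Running twice through $0\to_11\to_20$ and once through $0\to_22\to_10$ gives weight zero, so the pattern is not admissible. Let $D$ be a line in $\mathbb P^2$, let $m_1,m_2\ge2$, and assume (H) and $\mathcal L(-3D-Z_3)=0$. Each quotient $\mathcal L(-iD)/\mathcal L(-(i+1)D)$ with $i<3$ is then a linear system on $D$ of dimension at most $\deg Z_i=m_1+m_2-2$.

Move $p_1,p_2$ to general points of $D$. The residual system stays zero. General multiple points of a curve impose conditions of maximal rank in characteristic zero, by the non-vanishing of Wronskians. So (H) now holds for the pattern $(0,1,2),(2,1,0)$, which has the same $Z_3$ and the same degrees $\deg Z_i$. That pattern is admissible, by Proposition 6 with $\lambda=(13,7,1)$ and $v=(7,5)$. Hence $\mathcal L(-X(E))=0$.
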